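\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}

\title{Counting on dynamic words: four regimes of update time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of answers of a fixed MSO query on a word of length $n$ can be maintained under letter substitutions in time $O(\log n)$. For queries without free variables, Amarilli, Jachiet and Paperman have described how much better one can do.

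We give such a classification for all queries with free first-order variables, and more generally for all $\Z$-polyregular functions. There are four decidable classes, with update times $O(1)$, $O(\log\log n)$, $\Theta(\log n/\log\log n)$ and $\Theta(\log n)$. The last one has no Boolean counterpart. The separation of the first two classes relies on the same conjecture as in the Boolean case, and all the other bounds are unconditional.
\end{abstract}

\section{Introduction}

A formula of monadic second-order logic (MSO) with free first-order variables selects tuples of positions in a word. Suppose that the word is edited one letter at a time, and that we want to know after each edit how many tuples are selected. This paper determines how the cost of an edit depends on the formula.

\paragraph{Dynamic membership.}
Without free variables, the task is to maintain membership in a regular language. Frandsen, Miltersen and Skyum~\cite{FMS} proved that time $O(\log n/\log\log n)$ always suffices on words of length $n$. Amarilli, Jachiet and Paperman~\cite{AJP} obtained a decidable trichotomy between $O(1)$, $O(\log\log n)$ and $\Theta(\log n/\log\log n)$. Every language of their middle class is at least as hard as \emph{prefix-$U_1$}, the problem of maintaining a binary word while testing whether given prefixes contain a $0$. They conjecture that this problem has no constant-time solution.

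\paragraph{Counting functions.}
The integer linear combinations of MSO counting functions are called \emph{$\Z$-polyregular}. They coincide with the $\Z$-rational series of polynomial growth~\cite{Sch,CDL}. Such a function is read off a product of integer matrices, so a balanced tree maintains it in time $O(\log n)$. Matrix products are used in this way for dynamic direct access in~\cite{BCMR}. The complexity regimes below $O(\log n)$ for queries with free variables are raised as a research direction in~\cite{ADS}, in the setting of enumeration. For counting, we know of no earlier classification.

\paragraph{Contributions.}
We classify all $\Z$-polyregular functions, over any alphabet and without assuming a neutral letter. Table~\ref{tab} shows one function of each class. In particular, the balanced tree is optimal for counting the subsequences $abc$, whereas this number can be maintained modulo any constant in time $O(\log n/\log\log n)$.

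\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
Least class & Update time & Example & Alphabet\\
\midrule
central & $O(1)$ & number of subsequences $ab$ & $a,b$\\
swappable & $O(\log\log n)$ & $a^{n_0}ba^{n_1}\cdots ba^{n_m}\mapsto\sum n_i^2$ & $a,b$\\
weakly swappable & $\Theta(\log n/\log\log n)$ & number of subsequences $ab$ & $a,b,c$\\
$\Z$-polyregular & $\Theta(\log n)$ & number of subsequences $abc$ & $a,b,c$\\
\bottomrule
\end{tabular}
\caption{The four classes}\label{tab}
\end{table}

The Boolean trichotomy is stated in terms of the stable semigroup of a language. This object is not available here, because the monoid is infinite and the effect of a factor may depend polynomially on its position. We allow negative powers of words and consider instead the elements of length zero.

Our second algorithm follows the method of~\cite{AJP}, which collapses runs layer by layer and moves group elements between them. The constant-time algorithm uses the distinction between rare and frequent edges from~\cite{AP}. The boundary between the last two classes needs a new argument: either one can encode prefix sums of large numbers, or the immovable part of the value is a sum of bounded local contributions.

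\paragraph{Outline.}
Section~\ref{sec:prelim} introduces negative powers, and Section~\ref{sec:main} states the classification. Section~\ref{sec:lower} proves the lower bounds. The algorithms are given in Sections~\ref{sec:central} and~\ref{sec:layers}. The appendix contains the proof of a classical lemma and the decision procedure.

\section{Preliminaries}\label{sec:prelim}

We fix an alphabet $A$ and a nonzero $\Z$-polyregular function $f\colon A^*\to\Z$. All implicit constants may depend on $f$. We use the basic vocabulary of finite semigroups, including the relation $\J$.

\paragraph{Computation model.}
We work on a RAM with cells of $\Theta(\log n)$ bits and unit-cost arithmetic. We say that $f$ is \emph{maintained in time $t(n)$} if, after preprocessing a word $w$ of length $n$ in time $O(n\log n)$, each letter substitution and each request for $f(w)$ takes time $t(n)$. Upper bounds are deterministic and worst-case. The unconditional lower bounds hold in the cell-probe model, with arbitrary preprocessing, for infinitely many $n$.

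\paragraph{Linear representations.}
A minimal representation of $f$, written in a suitable basis, has the following properties.

\begin{proposition}[{\cite{Sch}, see \cite[Chapters 2, 7 and 9]{BR}}]\label{prop:rep}
One can compute $d\ge1$, a morphism $\mu\colon A^*\to\Z^{d\times d}$ and vectors $\lambda,\lambda'$ with $f(w)=\lambda\mu(w)\lambda'$, such that:
\begin{enumerate}
\item each entry of $\mu(w)$ is a fixed rational linear combination of finitely many values $f(uwv)$;
\item the matrices $\mu(w)$ are block upper triangular, for fixed block sizes, and their diagonal blocks take finitely many values.
\end{enumerate}
\end{proposition}

By the first item, maintaining $f(w)$ and maintaining $\mu(w)$ have the same cost up to a constant factor. Let $h$ map a block upper triangular matrix to its block diagonal part. Then $h$ is a morphism and $T:=h(\mu(A^+))$ is a finite semigroup. Put $N:=d\cdot|T|!$. Thus $t^N$ is idempotent for all $t\in T$, and the order of each subgroup of $T$ divides $N$.

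A \emph{graded matrix} $x$ is a block upper triangular integer matrix whose \emph{type} $h(x)$ lies in $T$, together with a \emph{length} $|x|\in\Z$. Lengths add under products. We identify a nonempty word $w$ with the matrix $\mu(w)$ of length $|w|$.

\paragraph{Negative powers.}
A graded matrix $x$ is nilpotent on $\ker x^d$ and invertible on $\im x^d$, and these spaces are complementary. For $k\in\Z$, let $x^{[k]}$ be zero on the first space and the $k$-th power of $x$ on the second. We give it length $k|x|$. Then
\[
x^{[k]}=x^k\ \text{ for }k\ge d,\qquad x^{[k]}x^{[l]}=x^{[k+l]},\qquad xx^{[k]}=x^{[k+1]}.
\]

\begin{lemma}\label{lem:powers}
On each residue class of $k$ modulo $N$, the entries of $x^{[k]}$ are fixed polynomials in $k$ and in the entries of $x$. If $h(x)$ is idempotent, the same polynomials work for all $k$. Moreover, $x^{[k]}$ is a graded matrix of type $h(x)^{k'}$, for any $k'\ge N$ congruent to $k$ modulo $N$.
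\end{lemma}

\begin{proof}
The nonzero eigenvalues of $x$ are those of $h(x)$. They are $N$-th roots of unity, and equal $1$ if $h(x)$ is idempotent. On a residue class (on $\Z$ in the idempotent case), $x^{[k]}$ is therefore polynomial in $k$, of degree less than $d$. Interpolating at $d$ large exponents gives the first two assertions. Integrality, triangular shape and type hold for all large $k$ in the class, hence on the whole class.
\end{proof}

In particular, $x^{[k]}$ can be computed with $O(1)$ arithmetic operations, and it is periodic in $k$ modulo any positive integer.

\begin{definition}
Let $S$ be the smallest set of graded matrices which contains the letters and is closed under products and under all maps $x\mapsto x^{[k]}$. Let $S_0:=\{x\in S:|x|=0\}$.
\end{definition}

\begin{remark}[Pumping]\label{rem:pump}
Each element of $S$ is the value of a term built with these operations. Let the exponents of the term vary in their classes modulo some multiple of $N$. By Lemma~\ref{lem:powers}, the type is constant, while the matrix and the length are polynomial in the exponents. When all exponents are large, the term denotes a word. Hence a polynomial expression which is nonzero on the original element is nonzero on one of these words.
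\end{remark}

\begin{remark}[Size of numbers]\label{rem:size}
A product of $k$ graded matrices with entries at most $M\ge2$ in absolute value has entries $(kM)^{O(1)}$. To see this, write each factor as its type plus a strictly block upper triangular matrix and expand. A nonzero term has fewer than $d$ factors of the second sort, and the products between them lie in $T$.
\end{remark}

\paragraph{Groups.}
Call $x$ a \emph{group element} if $x=x^{[1]}$, or equivalently if $\rk x^2=\rk x$. Appendix~\ref{app:jacob} recalls the proof of the next lemma.

\begin{lemma}[\cite{Jac,Reu}]\label{lem:jacob}
There is a constant $K$ such that, for all $x_1,\dots,x_K\in S$, some product $x_i\cdots x_j$ with $i\le j$ is a group element.
\end{lemma}

An idempotent $E\in S$ has length $0$. It has the same trace as $h(E)$, hence the same rank. Define
\[
G_E:=\{g\in ESE:\rk g=\rk E\},\qquad G_E^0:=G_E\cap S_0,\qquad U_E:=\{g\in ESE:h(g)=h(E)\}.
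\]
Then $G_E$ is a group with identity $E$ and inverse $g^{-1}:=g^{[-1]}$. An element $g\in ESE$ lies in $G_E$ if and only if $h(g)^N=h(E)$. Thus $U_E$ is the kernel of $h$ on $G_E$, and its elements are unipotent on $\im E$.

Let $V_E$ be the rational vector space spanned by the matrices of $ES_0E$. The group $G_E$ acts on $V_E$ by $\Ad(g)\colon z\mapsto gzg^{-1}$. The elements of $\Ad(U_E)$ are unipotent.

\section{Classification of $\Z$-polyregular functions}\label{sec:main}

An element of $S_0$ can be thought of as a modification of a word which does not shift the positions after it. The following conditions describe how freely such modifications can be moved.

\begin{definition}\label{def:classes}
The function $f$ is:
\begin{itemize}
\item \emph{central} if $x^{[1]}y=yx^{[1]}$ for all idempotents $E\in S$ and all $x,y\in ES_0E$;
\item \emph{swappable} if $x^{[1]}yx^{[0]}=x^{[0]}yx^{[1]}$ for all $x,y\in S_0$;
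\item \emph{weakly swappable} if, for all idempotents $E\in S$, all $u,x,v\in S$ with $h(x)$ idempotent, and all $y\in S_0$, the elements
\[
p:=E\,u\,x^{[1]}\,y\,x^{[-1]}\,v\,E\qquad\text{and}\qquad q:=E\,u\,x^{[0]}\,y\,x^{[0]}\,v\,E
\]
satisfy $\Ad(p)=\Ad(q)$ whenever they belong to $G_E$.
\end{itemize}
\end{definition}

A central function is swappable: take $E=x^{[0]}$. If $f$ is swappable, then $G_E^0$ commutes elementwise with $ES_0E$. Since $q^{-1}p\in G_E^0$, the function is weakly swappable.

\begin{remark}
The first two equations are those of the varieties $\mathbf{ZG}$ and $\mathbf{SG}$ used in~\cite{AJP}, with $x^{[0]}$ in place of the idempotent power. The third condition transfers an iteration of $x$ from one place to another. Invariance under such transfers is also the criterion used in~\cite{Dou} to characterize polyblind functions. Here we only ask that the transfer be invisible to $\Ad$.
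\end{remark}

\begin{example}
The occurrences of a subsequence of length $k$ are counted by the usual unitriangular matrices of size $k+1$, so $S$ is a group. For the subsequence $ab$ over $\{a,b\}$, the two superdiagonal entries of an element of $S_0$ are opposite. Hence $S_0$ is abelian and the function is central.

Over $\{a,b,c\}$, the elements $ac^{[-1]}$ and $bc^{[-1]}$ do not commute, so this function is not swappable. It is weakly swappable because all commutators are central in $S$.

For the subsequence $abc$, the commutator of $x=a$ and $y=bc^{[-1]}$ does not commute with $ca^{[-1]}$. This function is not weakly swappable.
\end{example}

\begin{theorem}\label{thm:main}
Let $f$ be a $\Z$-polyregular function.
\begin{enumerate}
\item If $f$ is central, it can be maintained in time $O(1)$.
\item If $f$ is swappable but not central, it can be maintained in time $O(\log\log n)$, and prefix-$U_1$ reduces to maintaining $f$ with constant overhead.
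\item If $f$ is weakly swappable but not swappable, the optimal time is $\Theta(\log n/\log\log n)$.
\item If $f$ is not weakly swappable, the optimal time is $\Theta(\log n)$.
\end{enumerate}
One can decide which case applies.
\end{theorem}

\begin{proof}
The upper bounds of the first three items are Propositions~\ref{prop:central}, \ref{prop:swap} and~\ref{prop:weak}. The fourth is given by a balanced tree of matrices, whose entries have $O(\log n)$ bits by Remark~\ref{rem:size}. Propositions~\ref{prop:modular} and~\ref{prop:log} give the lower bounds. In item~2, the upper bound excludes the second alternative of Proposition~\ref{prop:modular}(2). Decidability is proved in Appendix~\ref{app:decide}.
\end{proof}

\begin{example}
The function $a^{n_0}b\cdots ba^{n_m}\mapsto\sum n_i^2$ is maintained in time $O(\log\log n)$ by predecessor search on the positions of $b$. By Theorem~\ref{thm:main}, it is swappable. Its representation acts on triples consisting of $1$, the length $k$ of the current block, and the current sum. Here $a^{[0]}$ is the identity. The group elements $ba^{[-1]}$ and $a^{[-1]}b$ of $S_0$ set $k$ to $-1$ and to $0$ respectively. They do not commute, so the function is not central.
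\end{example}

\section{Lower bounds}\label{sec:lower}

\subsection{Reduction modulo an integer}

We use two results on maintaining the product of a word over a finite monoid $M$. Write $x^\omega$ for the idempotent power of $x$.
\begin{itemize}
\item If $M$ violates $x^{\omega+1}yx^\omega=x^\omega yx^{\omega+1}$, the problem needs time $\Omega(\log n/\log\log n)$ \cite[Theorem~2.5.1]{FMS}, \cite{FS}.
\item If $M$ satisfies this equation but violates $x^{\omega+1}y=yx^{\omega+1}$, then prefix-$U_1$ reduces to the problem with constant overhead~\cite{AJP}.
\end{itemize}

\begin{proposition}\label{prop:modular}
\begin{enumerate}
\item If $f$ is not swappable, maintaining it needs time $\Omega(\log n/\log\log n)$.
\item If $f$ is not central, then either prefix-$U_1$ reduces to maintaining $f$, or the same lower bound holds.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases the equation fails inside some $ES_0E$. In the first case, this follows by replacing $x,y$ with $x^{[1]},x^{[0]}yx^{[0]}$. Choose $m$ such that the two sides differ modulo $m$. Choose $s\ge1$ such that $\mu(A^s)$ and $\mu(A^{2s})$ have the same image $R$ modulo $m$. Then $R$ is a finite semigroup, and it contains the image of each word whose length is a positive multiple of $s$.

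Take a term for $z\in S_0$ and add to all its exponents a large multiple of $s$. Choose this multiple divisible by the periods, modulo $m$, of the powers of all subterms. We obtain a word congruent to $z$ modulo $m$, whose length is divisible by $s$. So reduction modulo $m$ maps $S_0$ into $R$. By periodicity, it maps $x^{[0]}$ and $x^{[1]}$ to $x^\omega$ and $x^{\omega+1}$.

The finite monoid $ERE$ therefore violates the corresponding equation. We maintain products over this monoid by encoding each of its elements as a word of length $s$ and maintaining $\mu$.
\end{proof}

\subsection{Encoding partial sums}

In the \emph{partial-sums problem}, one assigns values to the entries of an array of length $L$ and asks for prefix sums. If values and cells both have $\Theta(\log L)$ bits, it needs $\Omega(\log L)$ cell probes per operation~\cite{PD}. We encode each value by the position of a marker inside a block.

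\begin{proposition}\label{prop:log}
If $f$ is not weakly swappable, maintaining it needs time $\Omega(\log n)$.
\end{proposition}

\begin{proof}
Take a violation of the condition and write $E=e^{[0]}$. Replacing $v$ by $vq^{-1}$, we can assume $p,q\in U_E$. There is $z\in S_0$ such that $q^{-1}p$ does not commute with $EzE$, and this is a polynomial inequation. By Remark~\ref{rem:pump}, we can make $e,u,x,v$ words while preserving it. Next we pump the exponents of $y$ modulo $N|x|$, so that $y$ becomes a word whose length is divisible by $|x|$. Finally we replace $e$ by $e^N$, which gives $e\in U_E$.

\smallskip\noindent\emph{Probes.}
We claim that there are words $z_1,\dots,z_r\in eA^*e$, of a common length $j|e|$, such that the matrices $z_ie^{[-j]}$ span $V_E$. Let $z\in S_0$, and let $z(\bar k)$ be obtained by letting its exponents vary modulo $N|e|$. The length of $z(\bar k)$ remains divisible by $|e|$, and
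\[
e\,z(\bar k)\,e^{[-1-|z(\bar k)|/|e|]}\in ES_0E
\]
is polynomial in $\bar k$. Its value $eze^{-1}$ thus lies in the span of its values at large $\bar k$. The elements $eze^{-1}$ range over $ES_0E$. So finitely many words $ez(\bar k)e$, padded on the right with copies of $e$, prove the claim.

\smallskip\noindent\emph{Blocks.}
Define
\[
b(k,L):=e\,u\,x^{[k]}\,y\,x^{[L-k]}\,v\,e^{j+1}\in U_E .
\]
This is a word when $d\le k\le L-d$. Since $|x|$ divides $|y|$, we can change $k$ to any other value in this range with at most $2|y|$ substitutions.

Consider the word $W=b(k_1,L)\cdots b(k_L,L)$, of length $n=\Theta(L^2)$. Write its first $m$ blocks as $Xe^j$, and let $W_i$ be obtained by overwriting this factor $e^j$ with $z_i$. Then $W_iW^{-1}=\Ad(X)(z_ie^{[-j]})$. Hence $O(1)$ operations reveal $\Ad(X)$, and with it
\begin{equation}\label{eq:prefix}
\Ad(b(k_1,L))\cdots\Ad(b(k_m,L)).
\end{equation}

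\noindent\emph{Decoding.}
By Kolchin's theorem, $\Ad(U_E)$ is upper unitriangular in some basis. The entries of $\Ad(b(k,L))$ are polynomials in $k,L$. One of them depends on $k$, because $b(1,0)=epe^{j+1}$ and $b(0,0)=eqe^{j+1}$. Choose such an entry $Q(k,L)$ as close as possible to the diagonal. The same entry of~\eqref{eq:prefix} is $\sum_{i\le m}Q(k_i,L)$, plus a quantity which depends only on $m$ and $L$.

Let $D\ge1$ be the degree of $Q$ in $k$. For large $L$, its $(D-1)$-th finite difference in $k$ is affine with nonzero slope. Maintain $D$ words, with parameters $(k_i+c)_i$ for $0\le c<D$. Then $O(1)$ operations determine $\sum_{i\le m}k_i$. The $k_i$ range over an interval of size $L-O(1)$, so we have solved the partial-sums problem with $\Theta(\log L)$-bit values.
\end{proof}

\section{Central functions are maintained in constant time}\label{sec:central}

\begin{proposition}\label{prop:central}
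A central function can be maintained in time $O(1)$.
\end{proposition}

Assume throughout this section that $f$ is central. We view $w$ as a path in a finite graph, and show that its frequent edges only contribute through abelian groups.

\subsection{From words to paths}

We may assume $n\ge K$. Split $w$ into chunks of length $K$, followed by a shorter remainder. In each chunk, Lemma~\ref{lem:jacob} gives a factor $x$ which is a group element. We choose it as a function of the chunk and place a \emph{cut} before it.

Put $e:=x^N$, and write the number of letters before the cut as $k|e|+\rho$ with $0\le\rho<|e|$. The \emph{vertex} of the cut is $v:=(e,\rho)$. We set $E_v:=e^{[0]}$ and $\rho_v:=\rho$. Since $E_vx=x$, we can insert $e^{[-k]}e^{[k]}$ at every cut. This gives
\begin{equation}\label{eq:path}
w=a_{\mathrm{in}}\,a_1\cdots a_m\,a_{\mathrm{out}}.
\end{equation}
Here $a_j=e^{[k]}y\,e'^{[-k']}$, where $y$ is the factor between two consecutive cuts with vertices $v=(e,\rho)$ and $v'=(e',\rho')$. We say that $a_j$ \emph{realizes the edge} $(v,y,v')$. There are finitely many possible edges, and the edge determines $h(a_j)$. A substitution affects at most two factors of~\eqref{eq:path}.

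The element $a_j$ belongs to
\[
S(v,v'):=\{a\in E_vSE_{v'}:|a|=\rho_{v'}-\rho_v\}.
\]
In the monoid $S(v,v)=E_vS_0E_v$, all group elements are central, and so are all idempotents. For idempotents, write $D'\le D$ if $D'D=D'$.

An idempotent $D\in S(v,v)$ \emph{inverts} $a\in S(v,v')$ if $Dab=D$ for some $b\in S(v',v)$. In that case we set $D^a:=bDa$.

\begin{lemma}\label{lem:transport}
The element $D^a$ is an idempotent of the same rank as $D$. It does not depend on $b$, and $Da=aD^a$. Furthermore:
\begin{enumerate}
\item among the elements $a\in S(v,v')$, whether $D$ inverts $a$ and the value of $D^a$ depend only on $h(a)$;
\item if $D$ inverts $a$ and $D'\le D$, then $D'$ inverts $a$ and $D'^a\le D^a$;
\item $D$ inverts $aa'$ if and only if $D$ inverts $a$ and $D^a$ inverts $a'$, and then $D^{aa'}=(D^a)^{a'}$;
\item $D$ inverts $a\in S(v,v)$ if and only if $D\le a^{[0]}$, and then $D^a=D$.
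\end{enumerate}
\end{lemma}

\begin{proof}
We have $(Da)(bD)=D$ and $(bD)(Da)=D^a$, which gives idempotence and the rank. If $b'$ is another choice, then $(bDa)(b'Da)=bDa$ and symmetrically. Idempotents commute, so the two values agree. Also $aD^a=(ab)Da=D(ab)a=Da$.

For~1, suppose $h(a')=h(a)$. Then $Da'b\in U_D$, so $b(Da'b)^{-1}$ witnesses that $D$ inverts $a'$. The idempotents $D^a$ and $D^{a'}$ commute and have the same type. Their difference $\Delta$ is nilpotent and satisfies $\Delta^3=\Delta$, so it is zero.

For~2, use the same $b$. For~3, if $Daa'b=D$, then $a'b$ is a witness for $a$ and $ba$ is one for $a'$. Conversely, witnesses $b,b'$ for $a,a'$ give the witness $b'b$. For~4, if $Dab=D$, then $Da\in G_D$ and so $Da^{[0]}=(Da)^{[0]}=D$. Conversely, take $b=a^{[-1]}$.
\end{proof}

Let $\Gamma$ be a nonempty strongly connected set of edges. A family $(D_v)$ of idempotents on its vertices is \emph{stable} if $D_v$ inverts $a$ and $D_v^a=D_{v'}$ whenever $a$ realizes an edge $v\to v'$ of $\Gamma$.

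\begin{lemma}\label{lem:stable}
There is a greatest stable family $(F_v)$.
\end{lemma}

\begin{proof}
Fix a closed path from a vertex $o$ which uses exactly the edges of $\Gamma$. Realize it by elements $c_1,\dots,c_k$ and put $F_o:=(c_1\cdots c_k)^{[0]}$. By item~3 of Lemma~\ref{lem:transport}, we can transport $F_o$ along the path. By item~4, the idempotent obtained at a vertex is the same at each visit. By item~1, the resulting family is stable. If $(D_v)$ is stable, then $D_o$ inverts $c_1\cdots c_k$. Hence $D_o\le F_o$, and $D_v\le F_v$ follows from item~2.
\end{proof}

\subsection{Frequent edges}

Given the current word, we choose a set $\Sigma$ of edges as follows. Let $r$ be the number of $a_j$ whose edge is outside $\Sigma$. Start with all edges, and repeatedly remove an edge which occurs at most $(r+1)K$ times. There are boundedly many removals, so at the end $r=O(1)$.

A \emph{stretch} is a maximal nonempty sequence of consecutive $a_j$ with edges in $\Sigma$. Each $\sigma\in\Sigma$ occurs at least $K+1$ times in some stretch. Apply Lemma~\ref{lem:jacob} to the $K$ closed paths which lead from one of these occurrences to the next. We get a closed subpath of the stretch which starts with $\sigma$ and whose product $x_\sigma$ is a group element.

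In particular, $\Sigma$ is a disjoint union of strongly connected components. Let $(F_v)$ be given by Lemma~\ref{lem:stable} on each component, and put $F_v:=E_v$ at all other vertices.

\begin{lemma}\label{lem:harmless}
Inserting $F_v$ in~\eqref{eq:path} at every cut with vertex $v$, for all $v$, does not change the product.
\end{lemma}

\begin{proof}
Call a family of idempotents \emph{harmless} if it has this property. Insert $x_\sigma^{[0]}$ just before $x_\sigma$ for each $\sigma\in\Sigma$, proceeding from left to right. Each $x_\sigma$ is still intact when its turn comes, so the product is preserved. By centrality, an idempotent present at one cut can be copied to every cut with the same vertex. We obtain a harmless family $(D_v)$, where $D_v$ is the product of the $x_\sigma^{[0]}$ over the edges $\sigma$ leaving $v$. By Lemma~\ref{lem:transport}, it has two further properties:
\begin{itemize}
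\item $D_v$ inverts the edges of $\Sigma$ leaving $v$, because $x_\sigma^{[0]}$ inverts $x_\sigma$;
\item $F_v\le D_v$, because $F_v$ inverts each of these $x_\sigma$.
\end{itemize}
Among the harmless families with these two properties, choose one of least total rank.

Let $a$ be a factor of~\eqref{eq:path} realizing an edge $v\to v'$ of $\Sigma$. Since $D_va=D_vaD_v^a$, replacing $D_{v'}$ by $D_{v'}D_v^a$ keeps the family harmless. It keeps the two properties as well, since $F_{v'}=F_v^a\le D_v^a$. By minimality, $D_{v'}\le D_v^a$. So ranks do not increase along edges. Each edge of $\Sigma$ lies on a cycle of $\Sigma$, hence $D_{v'}=D_v^a$. The family is thus stable on each component, and $D_v=F_v$ for all $v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:central}]
Consider a strongly connected set $\Gamma$, with its base vertex $o$ and its family $(F_v)$. A fixed path from $o$ to $v$ gives $t_v\in F_oS(o,v)F_v$ and $\bar t_v\in F_vS(v,o)F_o$ with $t_v\bar t_v=F_o$ and $\bar t_vt_v=F_v$. If $a$ realizes an edge $v\to v'$ of $\Gamma$, put
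\[
g_\Gamma(a):=t_v\,a\,\bar t_{v'}\in G^0_{F_o},\qquad\text{so that}\qquad F_vaF_{v'}=\bar t_v\,g_\Gamma(a)\,t_{v'}.
\]
The group $G^0_{F_o}$ is central in $S(o,o)$.

For each edge, we store its number of occurrences and a doubly linked list of them. For each of the finitely many sets $\Gamma$, we store the product $g_\Gamma$ of the $g_\Gamma(a_j)$ over all $a_j$ with edge in $\Gamma$. A substitution updates these data in constant time. Their entries have $O(\log n)$ bits by Remark~\ref{rem:size}.

To evaluate the product, compute $\Sigma$ from the counters and sort the $O(1)$ factors outside $\Sigma$. This gives the endpoints of all stretches. Insert the $F_v$, as allowed by Lemma~\ref{lem:harmless}. A stretch from $v$ to $v'$ in a component $\Gamma$ becomes $\bar t_v\bigl(\prod g_\Gamma(a_j)\bigr)t_{v'}$. By centrality, all the middle products for $\Gamma$ can be moved into its first stretch, where they multiply to $g_\Gamma$. What remains is a product of $O(1)$ known matrices.
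\end{proof}

\section{From swappability to sublogarithmic time}\label{sec:layers}

We describe one algorithm for the two middle classes. It calls an oracle which computes certain products modulo a central subgroup. This oracle is trivial for swappable functions.

\subsection{Regular elements}

For each $\J$-class of $T$ which contains an idempotent, fix a word $e$ whose type is an idempotent of this class. Replacing $e$ by $e^N$, we assume $e=e^{[1]}$. We call $E:=e^{[0]}$ a \emph{base idempotent}. Let $\tau\in G_E$ have the least positive length $\pi$. Then all lengths in $G_E$ are multiples of $\pi$.

\begin{definition}
An element $x\in S$ is \emph{regular of class $E$} if $h(x)\mathrel{\J}h(E)$ and $\rk x=\rk E$. A pair $x,x'$ is \emph{chained} if both are regular of the same class $E$ and $\rk xx'=\rk E$.
\end{definition}

\begin{lemma}\label{lem:LR}
Given $x$ regular of class $E$ and $i\in\Z$, one can compute with $O(1)$ operations elements $L\in SE$ and $R\in ES$ such that
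\[
x=LR,\qquad E\in SL\cap RS,\qquad 0\le i+|L|<\pi .
\]
\end{lemma}

\begin{proof}
Fix words $s,t$, depending only on $h(x)$, with $h(sxt)=h(E)$. Then $\gamma:=EsxtE$ lies in $G_E$. Put $L:=xt\gamma^{-1}$ and $R:=Esx$. We have $EsL=E=Rt\gamma^{-1}$ and $|LR|=|x|$. Since $\rk Esx=\rk x$, the map $Es$ is injective on $\im x$. As $Es(LR)=Esx$ and $\im LR\subseteq\im x$, we get $LR=x$. To adjust the length, replace $L,R$ by $L\tau^{-k},\tau^kR$ for a suitable $k$.
\end{proof}

\begin{lemma}\label{lem:progress}
If $x_1,\dots,x_{2K}\in S$ have rank at most $r$ and their product has rank $r$, then some pair $x_a,x_{a+1}$ is chained.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:jacob} to the products $x_{2i-1}x_{2i}$. We get a group element $g=x_ay$ of rank $r$, where $y=x_{a+1}\cdots x_b$ and $b>a$. Since $g^3=x_a(yx_a)^2y$, the element $g':=yx_a$ is also a group element of rank $r$.

We have $\im g=\im x_a$, so $g^{[0]}x_a=x_a$. Hence $h(x_a)$ is $\J$-equivalent to the idempotent $h(g)^N$, which has rank $r$. In the same way, $h(x_{a+1})\mathrel{\J}h(g')^N$. Finally $h(g)^N\mathrel{\J}h(g')^N$, since each is a factor of the other's square. So $x_a$ and $x_{a+1}$ are regular of the same class, and their product has rank $r$.
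\end{proof}

\subsection{Collapsing runs}

A \emph{list} is a sequence of elements of $S$, called \emph{items}, whose lengths are positive and sum to $n$. Each item thus covers an interval of positions of $w$. For a regular item $x$ of class $E$ which starts after position $i$, let $L(x),R(x)$ be given by Lemma~\ref{lem:LR}. Its \emph{colour} is $(E,\rho)$, where $\rho:=i+|L(x)|$. There are finitely many colours.

Suppose that two neighbours $x,x'$ are chained. Then $R(x)L(x')\in G_E$. Its length is $\rho'-\rho$, which is a multiple of $\pi$ and hence zero. So the two items have the same colour and $R(x)L(x')\in G_E^0$.

A \emph{run} is a sequence $x_a,\dots,x_b$ of consecutive regular items in which neighbours are chained. Its product is
\[
L(x_a)\,C\,R(x_b),\qquad\text{where}\quad C:=\prod_{a\le j<b}R(x_j)L(x_{j+1})\in G_E^0
\]
is the \emph{core} of the run.

For each base idempotent $E$, suppose given a subgroup $Z_E$ of $G_E^0$ which commutes elementwise with $ES_0E$. Let $\sim$ be the congruence on $S$ generated by the pairs $E\sim z$ with $z\in Z_E$. A list is \emph{faithful} if each item is $\sim$-equivalent to the factor of $w$ that it covers.

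An \emph{oracle} is a data structure for $w$, updated at each substitution, which answers the following query. It receives the first and last items of a run in a faithful list, with their positions. It returns a \emph{substitute} $C'\in CZ_E$ for the core, whose entries are polynomially bounded in $n$ and in the entries of these two items. For a run of one item, we take $C'=E$.

\begin{proposition}\label{prop:layers}
If there is an oracle with update and query time $t(n)=O(\log n)$, then $f$ can be maintained in time $O(t(n)+\log\log n)$.
\end{proposition}

\begin{proof}
We keep faithful lists $\Lambda_d,\Lambda_{d-1},\dots,\Lambda_{-1}$, each with product $w$. The list $\Lambda_r$ either has a single item, or has only items of rank at most $r$. The first list consists of the letters of $w$. The last one has a single item, which gives $f(w)$.

\smallskip\noindent\emph{From $\Lambda_r$ to $\Lambda_{r-1}$.}
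Store a substitute $C'$ for each maximal run of $\Lambda_r$, and call $CC'^{-1}\in Z_E$ its \emph{error}. We do not store individual errors. For each colour $\kappa$, we store the product $g_\kappa$ of the errors of this colour, and we designate one maximal run of this colour if there is any. \emph{Collapse} each maximal run $x_a,\dots,x_b$ into the single item
\[
L(x_a)\,g_\kappa C'\,R(x_b)\ \text{ if it is designated,}\qquad L(x_a)\,C'\,R(x_b)\ \text{ otherwise.}
\]
Non-regular items are left alone. The resulting list is faithful.

It also has the same product. Indeed, write the true product of each run as $L(x_a)(CC'^{-1})C'R(x_b)$. Everything to the left of an error of colour $(E,\rho)$ has total length $\rho$. The factor between two errors of this colour therefore lies in $ES_0E$ and commutes with them. So we can gather the errors in the designated run, one colour at a time.

A collapsed run is regular of the same class, since $E\in SL\cap RS$. It has the image of $x_a$ and the kernel of $x_b$. As the runs were maximal, no two neighbours of the collapsed list are chained. Group its items into blocks of between $2K$ and $4K-1$ consecutive items, or into one block if there are fewer than $2K$ items. The products of the blocks form $\Lambda_{r-1}$. Lemma~\ref{lem:progress} gives the condition on ranks.

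By Remark~\ref{rem:size} and induction on the $d+1$ steps, all items, cores, substitutes, errors and $g_\kappa$ have entries of $O(\log n)$ bits.

\smallskip\noindent\emph{Updates.}
We show by induction that a substitution replaces $O(1)$ items of each list by $O(1)$ items covering the same positions. The item covering the substituted letter always counts as replaced. Lists are doubly linked and indexed by starting position. The starting positions of maximal runs are kept in a van Emde Boas tree~\cite{vEB}, so the run containing an item is found in time $O(\log\log n)$. The maximal runs of each colour form a doubly linked list, whose head is designated.

Suppose that a run with substitute $C'$ is divided into runs with substitutes $C'_1,\dots,C'_k$. Let $c_1,\dots,c_{k-1}$ be the elements $R(x)L(x')$ at the points of division. Since $Z_E$ is central in $G_E^0$, the error of the whole run is the product of the errors of the pieces, multiplied by
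\[
C'_1c_1C'_2\cdots c_{k-1}C'_k\;C'^{-1}.
\]
Hence we can update $g_\kappa$ when we split a run into boundedly many pieces, or join boundedly many pieces.

To process a change of $\Lambda_r$, split the affected runs so that each replaced item is a piece by itself. These pieces have trivial error. Replace them, then join pieces into maximal runs again. This takes $O(1)$ oracle queries. They can all be made on the updated word, because they concern either unchanged items or runs of the new list.

In the collapsed list, only the affected items and the old and new designated runs change. Regrouping their blocks together with $O(1)$ neighbouring blocks changes $O(1)$ items of $\Lambda_{r-1}$.
\end{proof}

\begin{proposition}\label{prop:swap}
A swappable function can be maintained in time $O(\log\log n)$.
\end{proposition}

\begin{proof}
Take $Z_E:=G_E^0$, and let the oracle always return $E$.
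\end{proof}

\subsection{An oracle for weakly swappable functions}

\begin{proposition}\label{prop:weak}
A weakly swappable function can be maintained in time $O(\log n/\log\log n)$.
\end{proposition}

Assume from now on that $f$ is weakly swappable. For every base idempotent, we take
\[
Z_E:=\{g\in G_E^0\cap U_E:\Ad(g)=\mathrm{id}\}.
\]
We build the oracle separately for each base idempotent $E=e^{[0]}$. Let $P:=|e|$, and let $H$ be the group of elements of $G_E$ whose length is divisible by $P$. It is generated by $G_E^0$ and $e$. For $g\in H$, the map $\Ad(g^N)$ is unipotent, so we can define
\[
\psi(g):=\log\Ad(g^N)\in\operatorname{End}(V_E).
\]
This is a fixed polynomial in the entries of $g$, with rational coefficients.

\begin{lemma}\label{lem:psi}
The map $\psi$ is a morphism from $H$ to the additive group $\operatorname{End}(V_E)$. Given $h(C)$ and $\psi(C)$ for some $C\in G_E^0$, one can compute an element of $CZ_E$ with $O(1)$ operations.
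\end{lemma}

\begin{proof}
Let $x\in U_E$ and $y\in G_E^0$. Definition~\ref{def:classes} with $u=E$ and $v=y^{-1}$ shows that $\Ad(x)$ and $\Ad(y)$ commute. In particular $\Ad(e)$ commutes with $\Ad(G_E^0)$, so it is central in $\Ad(H)$. It follows that $\Ad(H\cap U_E)$ is central in $\Ad(H)$. Its index divides $N$.

Raising to the index of a central subgroup is a morphism into this subgroup, namely the transfer. So $g\mapsto\Ad(g^N)$ is a morphism into an abelian group of unipotent maps, on which $\log$ is additive.

A unipotent map whose $N$-th power is the identity is the identity. Thus $Z_E$ is the kernel of $(h,\psi)$ on $G_E^0$. The values of $\psi$ have bounded denominators, so $\psi(G_E^0\cap U_E)$ has a finite $\Z$-basis $\psi(u_1),\dots,\psi(u_k)$. Fix an element of $G_E^0$ of each possible type, and let $g$ be the one of type $h(C)$. A fixed linear map gives the coordinates $m_i$ of $\psi(C)-\psi(g)$ in the basis. We return $gu_1^{[m_1]}\cdots u_k^{[m_k]}$.
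\end{proof}

We now extend $\psi$ to factors of elements of $H$. For $x\in S$ and $\varphi\in\Z/P\Z$, call $(x,\varphi)$ \emph{relevant} if there are $s,t\in S$ with
\[
|s|\equiv\varphi\pmod P\qquad\text{and}\qquad EsxtE\in H .
\]
Whether given $s,t$ are suitable depends only on the triple $(h(x),\,|x|\bmod P,\,\varphi)$. Fix one pair $s,t$ for each relevant triple, and define
\[
\Psi(x,\varphi):=\psi(EsxtE).
\]

\begin{lemma}\label{lem:invariance}
If $x\sim x'$, then $x$ and $x'$ have the same type and length. Moreover, $\Psi(x,\varphi)=\Psi(x',\varphi)$ whenever $(x,\varphi)$ is relevant.
\end{lemma}

\begin{proof}
It suffices to treat one replacement of a base idempotent $E'$ by some $z\in Z_{E'}$. It preserves type and length. Write $X:=EsxtE=\alpha E'\beta$ and $X':=Esx'tE=\alpha z\beta$. For $y\in ES_0E$, the element $E'\beta\,yX^{-1}\alpha E'$ has length zero, so it commutes with $z$. Multiplying this commutation by $\alpha$ on the left and by $\beta$ on the right gives $X'y=XyX^{-1}X'$. Thus $\Ad(X')=\Ad(X)$.
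\end{proof}

If $u,v\in A^+$ and $(uv,\varphi)$ is relevant, then so are $(u,\varphi)$ and $(v,\varphi+|u|)$. In this case, define the \emph{defect}
\[
\delta_\varphi(u,v):=\Psi(uv,\varphi)-\Psi(u,\varphi)-\Psi(v,\varphi+|u|).
\]
Otherwise put $\delta_\varphi(u,v):=0$. The next lemma is the main step of the proof.

\begin{lemma}\label{lem:defect}
There is a morphism $\eta$ from $A^+$ to a finite semigroup such that $\delta_\varphi(u,v)$ depends only on $\varphi$, $\eta(u)$ and $\eta(v)$.
\end{lemma}

\begin{proof}
Fix $\varphi$ and a coordinate of $\operatorname{End}(V_E)$. Consider the series $\delta$ over $A\cup\{\#\}$ which maps $u\#v$ to this coordinate of $\delta_\varphi(u,v)$, and all other words to $0$. Once the types of $u,v$ and their lengths modulo $P$ are fixed, it is a polynomial in the entries of $\mu(u)$ and $\mu(v)$. So $\delta$ is a rational series. Let $\nu$ be the morphism of a minimal representation of $\delta$.

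We show that every matrix $\nu(x)$ has finitely many powers. A finitely generated semigroup of matrices with this property is finite~\cite{MZ}. The product of these morphisms $\nu$, over all $\varphi$ and all coordinates, then gives $\eta$.

If $x$ contains $\#$, then $\nu(x^2)=0$ by minimality. Let $x\in A^+$ and replace it by $x^{NP}$. Now $h(x)$ is idempotent, $P$ divides $|x|$, and $x^k=x^{[k]}$ for $k\ge1$. By minimality, it suffices to show that $\delta(\alpha x^2\beta)=\delta(\alpha x\beta)$ for all words $\alpha,\beta$.

Repeating $x$ changes neither relevance nor the fixed elements $s,t$. In the relevant case, it affects $\Psi(uv,\varphi)$ and exactly one of the two subtracted terms. With $k$ copies of $x$, these two terms are $\psi(X_k)$ and $\psi(X'_k)$, where
\[
X_k=Eax^{[k]}bE\in H,\qquad X'_k=Ea'x^{[k]}b'E\in H,\qquad |a|\equiv|a'|\pmod P .
\]
Since $P$ divides $|a|+|b|$, it divides $|b|+|a'|$. Choose $i$ such that $y:=be^{[i]}a'$ lies in $S_0$. Apply weak swappability to $x$ and $y$, with left context $ax^{[1]}$ and right context $x^{[2]}b'$. It gives
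\[
\Ad\bigl(X_2\,e^{[i]}X'_1\bigr)=\Ad\bigl(X_1\,e^{[i]}X'_2\bigr).
\]
By Lemma~\ref{lem:psi}, $\psi(X_2)-\psi(X_1)=\psi(X'_2)-\psi(X'_1)$. So the defect is unchanged.
\end{proof}

In particular, defects are bounded. This lets us use a tree of large arity, as in~\cite{FMS}.

\begin{lemma}\label{lem:tree}
Fix $\rho$. In time $O(\log n/\log\log n)$, one can perform substitutions and answer the following query. Given the endpoints of a factor $x$ of $w$ which starts after position $i$, with $(x,i-\rho)$ relevant, return $h(x)$ and $\Psi(x,i-\rho)$.
\end{lemma}

\begin{proof}
Refine $\eta$ so that it records the type and the length modulo $P$. Multiply $\Psi$ by a constant so that it has integer coordinates. A factor starting after position $i$ is always paired with $i-\rho$, which we omit.

Build a balanced tree of arity $B:=\lceil\sqrt{\log n}\,\rceil$ over the positions. Its height is $O(\log n/\log\log n)$. Define the \emph{value} of a leaf as $\Psi$ of its letter if this is relevant, and as $0$ otherwise. The value of a sequence of consecutive siblings, covering factors $x_1,\dots,x_k$, is the sum of their values plus
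\begin{equation}\label{eq:junction}
\sum_{1\le j<k}\delta(x_1\cdots x_j,\;x_{j+1}).
\end{equation}
The value of an inner node is that of its sequence of children. By induction, the value of a relevant factor is its image under $\Psi$.

Each node stores the images under $\eta$ of its children, packed in $O(B)$ bits. By Lemma~\ref{lem:defect}, a table of size $n^{o(1)}$ gives both $\eta(x_1\cdots x_k)$ and~\eqref{eq:junction} in constant time. The sum~\eqref{eq:junction} is $O(B)$. So a substitution changes the value of an ancestor of height $\ell$ by $O(B\ell)$, which is a number of $O(\log\log n)$ bits.

Prefix sums of $B$ numbers, under increments of $b'$ bits and with cells of $b$ bits, can be maintained in worst-case time $O(1+\log B/\log(b/b'))$~\cite{PD}. This is $O(1)$ here. Each node keeps such a structure for the values of its children, so an update takes constant time per level.

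A queried factor is a concatenation of at most two sequences of siblings per level. We obtain the value and the image under $\eta$ of each in constant time, and combine them by adding the defects.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
Keep the structure of Lemma~\ref{lem:tree} for each colour. Consider a run of colour $(E,\rho)$ in a faithful list, which starts after position $i$ and has product $X=LCR$. Its first and last items give $L$ and $R$.

Put $\varphi:=i-\rho=-|L|$. There are $s',t'\in S$ with $s'L=E=Rt'$. Then $|s'|=\varphi$ and $s'Xt'=C\in H$, so $(X,\varphi)$ is relevant. By faithfulness and Lemma~\ref{lem:invariance}, querying the factor covered by the run gives $h(X)$ and $\Psi(X,\varphi)$.

Let $s,t$ be the fixed elements which define $\Psi(X,\varphi)$. We have
\[
EsXtE=(EsL)\,C\,(RtE)\in H .
\]
The two outer factors are known. They have the rank of $E$ and lengths divisible by $P$, so they lie in $H$. Since $h$ and $\psi$ are group morphisms on $H$, we obtain $h(C)$ and $\psi(C)$. Lemma~\ref{lem:psi} then gives a substitute, whose entries are polynomially bounded. We conclude by Proposition~\ref{prop:layers}.
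\end{proof}

\section{Outlook}

Theorem~\ref{thm:main} decides unconditionally whether an MSO counting function can be maintained in time $o(\log n)$, and whether it can be maintained in time $o(\log n/\log\log n)$. It characterizes constant time under the prefix-$U_1$ conjecture. As in~\cite{AJP}, we do not claim that $O(\log\log n)$ is optimal for every function of the second class. We have not estimated the complexity of the decision procedure. Two further questions are the classification on trees, and the classification of rational series of exponential growth when arithmetic operations have unit cost.

\appendix

\section{Proof of Lemma~\ref{lem:jacob}}\label{app:jacob}

We find a constant $K_r$ for matrices of rank at most $r$, and take $K:=K_d$. The zero matrix is a group element, so $K_0:=1$ works.

For $r\ge1$, put $b:=\binom dr$ and $K_r:=(b+1)K_{r-1}$. Split the sequence into blocks of $b+1$ matrices. If all block products have rank less than $r$, we apply the induction hypothesis to them.

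Otherwise, some block $y_1,\dots,y_{b+1}$ has a product of rank $r$. The $r$-th exterior power of $y_i$ has rank one. Write it as $\alpha_i\beta_i$, with a column $\alpha_i$ and a row $\beta_i$ of dimension $b$. We have $\beta_j\alpha_{j+1}\ne0$ for all $j\le b$. If $\beta_j\alpha_i=0$ held for all $i\le j$, the $b+1$ columns would be linearly independent. Hence $\beta_j\alpha_i\neq0$ for some $i\le j$, and $(y_i\cdots y_j)^2$ has rank $r$. \qed

\section{Proof of decidability in Theorem~\ref{thm:main}}\label{app:decide}

For each idempotent $\varepsilon\in T$, fix a nonempty word $e_\varepsilon$ of this type. Let $S'$ be the semigroup generated by the letters and the elements $e_\varepsilon^{[-1]}$. It is finitely generated and contains all $e_\varepsilon^{[k]}$.

\begin{lemma}\label{lem:dense}
Every $x\in S$ lies in the Zariski closure of the set of matrices of $S'$ with type $h(x)$ and length $|x|$.
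\end{lemma}

\begin{proof}
The set $X$ of elements with this property contains $S'$ and is closed under products. We show that it is closed under $x\mapsto x^{[k]}$. We have $x^{[k]}=x^{k+Nj}(x^N)^{[-j]}$ for all large $j$. So it suffices to find, for each $x\in X$ of idempotent type $\varepsilon$, some $c\ge1$ with $x^{[-c]}\in X$.

If $|x|=0$, all the $x^{[k]}$ have the same type and length. They depend polynomially on $k$ and lie in $X$ for $k\ge d$. Hence they all lie in $X$.

Otherwise, put $E:=x^{[0]}$ and $x':=x^d\,e_\varepsilon^{[-3d|x|]}\,x^d$. Then $x'\in X\cap U_E$, and $|x'|=-c|x|$ for $c:=d(3|e_\varepsilon|-2)\ge1$. The element $y:=x^cx'\in X\cap U_E$ has length zero, so $y^{-1}\in X$ by the first case. Therefore $x^{[-c]}=x'y^{-1}\in X$.
\end{proof}

In Definition~\ref{def:classes}, write $E=e^{[0]}$ with $e\in S$. Write $\Ad(p)=\Ad(q)$ as $pzp^{[-1]}=qzq^{[-1]}$ for all $z\in S_0$. The side conditions only involve types. By Lemma~\ref{lem:powers}, each of the three properties is then a finite conjunction of explicit polynomial identities. In each identity, the variables range independently over the elements of a given type in $S$ or in $S_0$. By Lemma~\ref{lem:dense}, we can restrict them to $S'$.

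Let $D$ bound the degrees of these identities, and put $\theta(x):=\bigoplus_{k=0}^{D}x^{\otimes k}$. The map $\theta$ is multiplicative, and each identity is multilinear in the images of its variables under $\theta$. It remains to compute a basis of the span of $\theta$ over the range of each variable.

Such a range is the image of a context-free language over the generators of $S'$: the type is checked by a finite automaton, and length zero by one counter. Take a grammar for this language and assign the zero space to each nonterminal. Repeatedly enlarge these spaces by the products prescribed by the rules. Dimensions are bounded, so the process stops. At that point, the space of each nonterminal is the span of the images of the words it derives. We finish by testing the identities on the resulting bases. \qed

\end{document}
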